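\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Az}{\mathcal{A}^{-0}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\si}{\mathrm{si}}

\title{Quasi-stationary distributions for trait-structured populations
via the jump chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a population whose individuals carry a trait in a compact metric
space, and reproduce, mutate and die at rates depending on the whole
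population. Collet, Mart\'{\i}nez, M\'el\'eard and San Mart\'{\i}n proved that
a quasi-stationary distribution exists when the birth rates stay uniformly
below the death rates. We give a short proof of their theorem, in which all
estimates concern a single jump of the process. We add a multiple of the mean
holding time to the diagonal of the jump chain, and increase this multiple until
the associated geometric series blows up. A limit point of the normalized series
then gives the quasi-stationary distribution. No fixed point theorem, martingale
problem or Feller property of the semigroup is needed. We also derive, from the
same one-jump equation, their uniqueness and absolute continuity theorem for
constant rates.
\end{abstract}

\bigskip

\textit{MSC 2020 subject.} Primary 92D25; secondary 60J76, 60J80.

\section{Introduction and main results}

\subsection{Introduction}

We work with the individual-based model of Collet, Mart\'{\i}nez, M\'el\'eard
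and San Mart\'{\i}n \cite{CMMS}, and keep most of their notation. Traits belong
to a compact metric space $\TT$. A population of $n$ individuals is a point
measure $\eta=\delta_{y_1}+\dots+\delta_{y_n}$ on $\TT$, where repetitions are
allowed, and we write $\|\eta\|=n$. The set $\A$ of all populations carries the
topology of weak convergence. We put $\A_n=\{\eta:\|\eta\|=n\}$ and
$\Az=\A\setminus\{0\}$.

\medskip

In the population $\eta$, an individual with trait $y$ produces a clone at rate
$b_y(\eta)$, produces a mutant at rate $m_y(\eta)$, and dies at rate
$\lambda_y(\eta)$. These three functions are continuous and strictly positive on
$\TT\times\Az$. The trait of the mutant has law $g_y(z)\,d\sigma(z)$. Here
$\sigma$ is a non-atomic probability measure on $\TT$, and $g\ge0$ is continuous
on $\TT^2$ with $\int g_y\,d\sigma=1$ for every $y$. Set
$$
B^*=\sup_{\eta\in\Az}\ \sup_{y:\,\eta(\{y\})>0}\big(b_y(\eta)+m_y(\eta)\big),
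\qquad
\lambda_*=\inf_{\eta\in\Az}\ \inf_{y:\,\eta(\{y\})>0}\lambda_y(\eta).
$$
Throughout, $B^*<\infty$. The death rates may grow arbitrarily fast with the
size of the population.

\medskip

Let $Y=(Y_t:t\ge0)$ be the pure jump Markov process with these rates. It does
not explode, because its births are dominated by those of a Yule process with
rate $B^*$. It is absorbed at the extinction time $T_0=\inf\{t\ge0:Y_t=0\}$.

\begin{definition}
A probability measure $\nu$ on $\Az$ is a quasi-stationary distribution (q.s.d.)
if $\PP_\nu(Y_t\in\cdot\mid T_0>t)=\nu$ for all $t\ge0$. In that case the Markov
property gives $\PP_\nu(T_0>t)=e^{-\theta(\nu)t}$, and $\theta(\nu)$ is called
the exponential decay rate of $\nu$.
\end{definition}

The subject goes back to Yaglom \cite{Yaglom}, and a survey is given in
\cite{MV}. On countable spaces, the description of q.s.d.\ through the jump
rates is due to van Doorn \cite{vD} and Nair and Pollett \cite{NP}, among others,
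and a general existence theorem was proved in \cite{FKMP}. For the present model,
existence was obtained in \cite{CMMS} by applying Tychonov's fixed point theorem
to the semigroup at time one. The same fixed point theorem is applied to the Green
kernel in \cite{BCOV}, for Feller processes killed on leaving a relatively compact
set. Other general criteria rest on a minorization condition \cite{CV}, on the
strong Feller property \cite{GNW}, or on local domination by compact kernels
\cite{Vil}. None of these three properties is assumed here.

\subsection{The main results}

The two theorems below are those of \cite{CMMS}. The contribution of this paper
lies in their proofs.

\begin{theorem}
\label{existence}
Assume $B^*<\lambda_*$. Then there is a q.s.d.\ $\nu$ such that
$\int\|\eta\|\,d\nu(\eta)<\infty$ and
$$
\theta(\nu)=-\log\beta,\qquad
\beta=\frac{\int\EE_\eta(\|Y_1\|)\,d\nu(\eta)}{\int\|\eta\|\,d\nu(\eta)}\in(0,1).
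$$
Given $a\in(1,\lambda_*/B^*)$, one can choose $\nu$ so that
$\int a^{\|\eta\|}\,d\nu(\eta)<\infty$.
\end{theorem}

The second result concerns the \emph{uniform case}
\begin{equation}
\label{uniform}
\lambda_y(\eta)=\lambda,\qquad b_y(\eta)=b(1-\rho),\qquad m_y(\eta)=b\rho,
\end{equation}
with constants $\lambda,b>0$ and $0<\rho<1$. Fix a measurable total order on
$\TT$. We denote by $\#\eta$ the number of distinct traits of $\eta$, by
$\vec\eta\in\TT^{\#\eta}$ their increasing list, and by
$\overline\eta\in\NN^{\#\eta}$ the list of their multiplicities, where
$\NN=\{1,2,\dots\}$.

\begin{theorem}
\label{uniqueness}
Assume \eqref{uniform}, $\lambda>b$ and
\begin{equation}
\label{positive}
g_y(z)>0\quad\text{for $\sigma\otimes\sigma$-almost every $(y,z)$.}
\end{equation}
Then exactly one q.s.d.\ $\nu$ has exponential decay rate $\lambda-b$, and it
satisfies
$$
\nu(\vec\eta\in\cdot\mid\overline\eta)\ll\sigma^{\otimes\#\eta}.
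$$
\end{theorem}

Let us describe the method. Write $q$ for the total jump rate and $J$ for the
kernel of the jump chain killed at $0$. The backward Kolmogorov equation reduces
Theorem \ref{existence} to finding $\theta>0$ and a finite measure $\pi\neq0$,
proportional to $q\nu$, which is invariant for the kernel $J+\theta/q$. Since
$J$ contracts the function $a^{\|\eta\|}$, the series $\sum_k(J+s/q)^k$
converges for small $s$. We take for $\theta$ the value of $s$ at which this
series blows up, and for $\pi$ a limit point of its normalized rows. The limit
is not zero because $q$ tends to infinity with the size of the population.

\medskip

The proof in \cite{CMMS} has to transfer continuity and moment bounds from the
rates to the law of $Y_1$. To do so it uses a Poisson construction, a martingale
problem, the Feller property of the semigroup, and a Lyapunov function whose
exponent solves a differential equation. It then needs a representation lemma
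for linear forms, the fixed point theorem, and an average over time. All these
steps are absent here. For one jump, continuity and the Lyapunov bound are read
directly on the rates (Section \ref{chain}). Sections \ref{balance-sec} and
\ref{existence-sec} complete the proof, and the only theorem they quote is
Prohorov's. Theorem \ref{uniqueness} is proved in Section \ref{uniform-sec}.

\medskip

Several ideas are borrowed. Building a positive eigenvector from the blow-up of
a resolvent is classical in the theory of positive operators, see
\cite{KR,Karlin,Bonsall}. A recent account, which combines it with Lyapunov
conditions and weak compactness, is \cite{FGM}. Jump chains modified by a
spectral parameter are used in \cite{DM} for irreducible $\lambda$-recurrent
chains on countable spaces. From \cite{CMMS} we take the exponential Lyapunov
function and, in the uniform case, three ideas: the reference measure, the use
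of the eigenfunction $\|\eta\|$ to turn an inequality between measures into an
equality, and the moves made of a mutation followed by a death.

\section{Continuity and drift properties of the jump chain}
\label{chain}

For a measure $v$, a function $f$ and a kernel $K$, we write $v(f)=\int f\,dv$
and $vK(f)=v(Kf)$, and $f\,v$ is the measure with density $f$ with respect to
$v$. Functions on $\Az$ are extended by $f(0)=0$. For
$\eta=\delta_{y_1}+\dots+\delta_{y_n}\in\Az$, the total jump rate and the kernel
of jump rates within $\Az$ are
\begin{align*}
q(\eta)&=\sum_{i=1}^n\big(b_{y_i}(\eta)+m_{y_i}(\eta)+\lambda_{y_i}(\eta)\big),\\
Kf(\eta)&=\sum_{i=1}^n\Big(b_{y_i}(\eta)f(\eta+\delta_{y_i})
+\lambda_{y_i}(\eta)f(\eta-\delta_{y_i})\\
&\hspace{4em}+m_{y_i}(\eta)\int_\TT f(\eta+\delta_z)\,g_{y_i}(z)\,d\sigma(z)\Big).
\end{align*}
The jump chain killed at $0$ has the sub-Markov kernel $Jf=Kf/q$.

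Each $\A_n$ is open and closed in $\A$. It is also compact, being the image of
$\TT^n$ under the continuous map $(y_1,\dots,y_n)\mapsto\sum_i\delta_{y_i}$. In
particular $\Az$ is a Polish space.

\begin{lemma}
\label{continuity}
The function $q$ is continuous, and $J$ maps the space $C_b(\Az)$ of bounded
continuous functions into itself.
\end{lemma}

\begin{proof}
For continuous $f$, the formulas for $q$ and $Kf$ are continuous in
$(y_1,\dots,y_n)$. The map $\TT^n\to\A_n$ is a continuous surjection between
compact metric spaces, hence a quotient map. So $q$ and $Kf$ are continuous on
each $\A_n$. Finally $q>0$ and $|Jf|\le\|f\|_\infty$.
\end{proof}

\begin{lemma}
\label{drift}
Let $1<a<\lambda_*/B^*$ and $V(\eta)=a^{\|\eta\|}$ on $\Az$. Then $JV\le rV$ for
some $r\in(0,1)$.
\end{lemma}

\begin{proof}
From any $\eta\in\Az$, the next jump is a birth with probability at most
$B^*/(B^*+\lambda_*)$. A birth multiplies $V$ by $a$, and a death multiplies it
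by at most $1/a$. So we can take
$$
r=\frac{aB^*+\lambda_*/a}{B^*+\lambda_*}
=1-\frac{(a-1)(\lambda_*/a-B^*)}{B^*+\lambda_*}<1.\qedhere
$$
\end{proof}

\section{Quasi-stationary distributions and the balance equation}
\label{balance-sec}

Let $P_tf(\eta)=\EE_\eta(f(Y_t),\,T_0>t)$. By definition, a probability measure
$\nu$ on $\Az$ is a q.s.d.\ with decay rate $\theta$ if and only if
$\nu P_t=e^{-\theta t}\nu$ for all $t\ge0$. The infinitesimal form of this
relation is well known on countable spaces \cite{NP}, and we need the following
version of it.

\begin{lemma}
\label{balance-lem}
Let $\theta>0$, and let $\nu$ be a probability measure on $\Az$ with
$\nu(q)<\infty$. Then $\nu$ is a q.s.d.\ with decay rate $\theta$ if and only if
\begin{equation}
\label{balance}
\nu K+\theta\nu=q\,\nu.
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be bounded and measurable. Conditioning on the first jump gives
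$$
P_tf(\eta)=e^{-q(\eta)t}\Big(f(\eta)+\int_0^te^{q(\eta)s}KP_sf(\eta)\,ds\Big).
$$
Thus $t\mapsto P_tf(\eta)$ is continuous for every $\eta$, and by dominated
convergence so is the integrand. Hence $P_tf(\eta)$ is $C^1$ in $t$, with
derivative $(KP_tf-qP_tf)(\eta)$. This derivative is bounded by the
$\nu$-integrable function $2\|f\|_\infty\,q$. Therefore $u(t)=\nu(P_tf)$
satisfies
$$
u'(t)=(\nu K-q\,\nu)(P_tf),\qquad t\ge0.
$$
If \eqref{balance} holds, then $u'=-\theta u$, so $u(t)=e^{-\theta t}\nu(f)$.
Conversely, if $u(t)=e^{-\theta t}\nu(f)$ for every $f$, the value of $u'(0)$
gives \eqref{balance}.
\end{proof}

\section{Proof of the existence of q.s.d.}
\label{existence-sec}

\subsection{An abstract result}

We use Prohorov's theorem in the following form (see \cite{Bil}): on a Polish
space, a tight sequence of nonnegative measures with bounded masses has a weakly
convergent subsequence.

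\begin{theorem}
\label{abstract-thm}
Let $J$ be a sub-Markov kernel on a nonempty Polish space $\X$ which maps
$C_b(\X)$ into itself. Let $q>0$ and $V\ge1$ be continuous functions on $\X$
such that $\{q\le u\}$ and $\{V\le u\}$ are compact for every $u>0$. Assume that
$JV\le rV$ with $0<r<1$. Then there exist $\theta>0$ and a nonnegative measure
$\pi\ne0$ such that $\pi(V)\le1$ and
\begin{equation}
\label{invariant}
\pi=\pi J+\frac{\theta}{q}\,\pi.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: the critical parameter.} The function $q$ attains its minimum
$c>0$. For $s\ge0$ define the nonnegative kernel $S_sf=Jf+(s/q)f$, and put
$$
W_s=\sum_{k\ge0}S_s^kV,\qquad N(s)=\sup_{\X}\frac{W_s}{V},\qquad
\theta=\sup\{s\ge0:N(s)<\infty\}.
$$
The function $N$ is nondecreasing, and $N(0)\le1/(1-r)$. At a point where $q=c$
we have $S_c^kV\ge V$ for all $k$. So $N(c)=\infty$ and $\theta\le c$.

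Suppose that $N(s)<\infty$, and let $0<\varepsilon<c/N(s)$. Then
$$
S_{s+\varepsilon}W_s=W_s-V+\frac{\varepsilon}{q}W_s\le\gamma W_s,
\qquad\text{where }\ \gamma=1-\frac1{N(s)}+\frac\varepsilon c<1.
$$
Since $V\le W_s$, this gives $W_{s+\varepsilon}\le W_s/(1-\gamma)$, so
$N(s+\varepsilon)<\infty$. We have shown that $\theta\ge s+c/N(s)$ whenever
$N(s)<\infty$. It follows that $\theta>0$, that $N$ is finite on $[0,\theta)$,
and that $N(s)\to\infty$ as $s\uparrow\theta$.

\medskip

\emph{Step 2: passage to the limit.} By Step 1 we can choose $s_n\in[0,\theta)$
and $x_n\in\X$ such that $s_n\to\theta$ and $V(x_n)/W_{s_n}(x_n)\to0$. The measures
$$
\pi_n=\frac1{W_{s_n}(x_n)}\sum_{k\ge0}S_{s_n}^k(x_n,\cdot)
$$
satisfy $\pi_n(V)=1$. For $f\in C_b(\X)$ and for $f=V$, shifting the index $k$
gives
\begin{equation}
\label{almost}
\pi_n(f)=\pi_n(Jf)+s_n\,\pi_n(f/q)+\frac{f(x_n)}{W_{s_n}(x_n)},
\end{equation}
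and the last term tends to $0$. We have $\pi_n(1)\le1$ and $\pi_n(V>u)\le1/u$.
So, along a subsequence, $\pi_n$ converges weakly to a measure $\pi$, and
$\pi(V)\le1$. If $f\in C_b(\X)$, then $Jf$ and $f/q$ are in $C_b(\X)$ too.
Hence \eqref{almost} gives \eqref{invariant} in the limit.

It remains to see that $\pi\ne0$. Fix $u>\theta/(1-r)$, and let $M$ be a
positive bound for $V/q$ on the compact set $\{q\le u\}$. Then $V/q\le M+V/u$
everywhere. Taking $f=V$ in \eqref{almost} and passing to the limit, we get
$$
1\le r+\theta M\,\pi(1)+\theta/u.
$$
By the choice of $u$, this forces $\pi(1)>0$.
\end{proof}

\subsection{Proof of Theorem \ref{existence}}

Take $\X=\Az$, and $q$, $J$, $V$ as in Section \ref{chain}. Since
$q(\eta)\ge\lambda_*\|\eta\|$, the sublevel sets of $q$ and $V$ are closed
subsets of finite unions of the sets $\A_n$, so they are compact. By Lemmas
\ref{continuity} and \ref{drift}, Theorem \ref{abstract-thm} applies and provides
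$\theta>0$ and $\pi$.

Let $\nu$ be the probability measure proportional to $(1/q)\,\pi$. Because
$J=K/q$, equation \eqref{invariant} becomes \eqref{balance}. Moreover
\begin{equation}
\label{moment}
\int q(\eta)\,a^{\|\eta\|}\,d\nu(\eta)<\infty.
\end{equation}
By Lemma \ref{balance-lem}, $\nu$ is a q.s.d.\ with decay rate $\theta$. The
moments in the statement are finite by \eqref{moment}. Integrating $\|\eta\|$
against both sides of $\nu P_1=e^{-\theta}\nu$ gives $\beta=e^{-\theta}$.
\qed

\section{The uniform case}
\label{uniform-sec}

From now on the hypotheses of Theorem \ref{uniqueness} hold. We put
$\theta=\lambda-b$ and $h(\eta)=\|\eta\|$, and we identify $\A_1$ with $\TT$.

\subsection{Solutions of the balance equation}

Here $q=(\lambda+b)h>\theta$, and
\begin{equation}
\label{harmonic}
Kh=bh(h+1)+\lambda h(h-1)=(q-\theta)h.
\end{equation}
Let $\nu$ be the q.s.d.\ constructed in Section \ref{existence-sec}. It satisfies
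$\nu(h^2)<\infty$ by \eqref{moment}, and $\nu K=(q-\theta(\nu))\,\nu$. Integrating
$h$ and comparing with \eqref{harmonic}, we find $\theta(\nu)=\theta$.

Denote by $\C$ the set of nonnegative measures $v$ on $\Az$ such that
$$
v(h^2)<\infty\qquad\text{and}\qquad vK=(q-\theta)\,v.
$$

\begin{lemma}
\label{cone}
\begin{itemize}
\item[(i)] Every q.s.d.\ with decay rate $\theta$ belongs to $\C$.
\item[(ii)] If $v\ge0$, $v(h^2)<\infty$ and $vK\le(q-\theta)\,v$, then $v\in\C$.
\item[(iii)] If $v\in\C$ and $v\ne0$, then $v(C)>0$ for every Borel set
$C\subseteq\A_1$ with $\sigma(C)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ The families of the initial individuals are independent, and their sizes
do not depend on the traits. So $\PP_\eta(T_0\le t)=p(t)^{\|\eta\|}$, where $p$
is continuous, $p(0)=0$, and $p(t)>0$ for $t>0$. If $\nu'$ is a q.s.d.\ with
decay rate $\theta$, then
$$
\nu'\big(p(t)^h\big)=1-e^{-\theta t}=\nu\big(p(t)^h\big),\qquad t\ge0.
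$$
The generating functions of $h$ under $\nu$ and $\nu'$ thus agree on an interval,
and $h$ has the same law under both measures. Hence $\nu'(h^2)<\infty$, and
Lemma \ref{balance-lem} shows that $\nu'\in\C$.

\medskip

$(ii)$ By \eqref{harmonic}, the nonnegative measure $(q-\theta)\,v-vK$ gives
integral zero to the function $h\ge1$. So it vanishes.

\medskip

$(iii)$ A mutation followed by the death of the parent shows that
$K^2(\delta_y,dz)\ge b\rho\lambda\,g_y(z)\,d\sigma(z)$ on $\A_1$. Therefore, for
every $y\in\TT$,
$$
K^4(\delta_y,C)\ge(b\rho\lambda)^2\int_\TT\Big(\int_Cg_x(z)\,d\sigma(z)\Big)
g_y(x)\,d\sigma(x)>0,
$$
because by \eqref{positive} the inner integral is positive for $\sigma$-almost
every $x$. Choose $n$ with $v(\A_n)>0$. As $n-1$ deaths lead from $\A_n$ to
$\A_1$, we have $K^{n+3}(\eta,C)>0$ for all $\eta\in\A_n$, so $vK^{n+3}(C)>0$.
But $vK\ll v$, and by induction $vK^{n+3}\ll v$. Hence $v(C)>0$.
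\end{proof}

\subsection{Uniqueness}

\begin{proposition}
\label{unique-prop}
The measure $\nu$ is the only q.s.d.\ with decay rate $\lambda-b$.
\end{proposition}

\begin{proof}
Let $\nu'$ be such a q.s.d., and put $w=\nu\wedge\nu'$. By Lemma
\ref{cone}~$(i)$,
$$
wK\le(\nu K)\wedge(\nu'K)=(q-\theta)\,w,
$$
so $w\in\C$ by part $(ii)$. Then $\nu-w$ and $\nu'-w$ are mutually singular
elements of $\C$ with the same mass. If this mass were positive, part $(iii)$
would make $\sigma$ absolutely continuous with respect to both of them, which is
impossible. Hence $\nu=w=\nu'$.
\end{proof}

\subsection{Absolute continuity}

For $k\ge1$ and $\nn=(n_1,\dots,n_k)\in\NN^k$, let $\mu_\nn$ be the law of
$\sum_in_i\delta_{y_i}$ when $y_1,\dots,y_k$ are independent with law $\sigma$.
The sum $\mu$ of all the measures $\mu_\nn$ is finite on each $\A_n$, and it
equals $\sigma$ on $\A_1$.

\begin{proposition}
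\label{ac-prop}
We have $\nu\ll\mu$.
\end{proposition}

\begin{proof}
Let $\eta=\sum_in_i\delta_{y_i}$ be as above, and let $z$ be an independent
variable with law $\sigma$. Each of $\eta+\delta_{y_i}$, $\eta-\delta_{y_i}$ and
$\eta+\delta_z$ either is $0$ or has a law of the form $\mu_{\nn'}$. By the
formula for $K$ and Fubini's theorem, $\mu(B)=0$ therefore implies $K(\cdot,B)=0$
$\mu$-almost everywhere. So $v\ll\mu$ implies $vK\ll\mu$.

Let $\nu=\nu^\ac+\nu^\si$ be the Lebesgue decomposition of $\nu$ with respect to
$\mu$. The measure $\nu^\ac K$ is absolutely continuous and is bounded above by
$\nu K=(q-\theta)\,\nu$. Hence $\nu^\ac K\le(q-\theta)\,\nu^\ac$. By Lemma
\ref{cone}~$(ii)$ we get $\nu^\ac\in\C$, and so $\nu^\si\in\C$. Being singular,
$\nu^\si$ vanishes on a subset of $\A_1$ of full $\sigma$-measure. Lemma
\ref{cone}~$(iii)$ then gives $\nu^\si=0$.
\end{proof}

Finally, since $\sigma$ is non-atomic, the variables $y_1,\dots,y_k$ defining
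$\mu_\nn$ are almost surely distinct. Then $\#\eta=k$, and $\vec\eta$ is one of
the $k!$ permutations of $(y_1,\dots,y_k)$. So if $\sigma^{\otimes k}(D)=0$, the
set $\{\eta:\#\eta=k,\ \vec\eta\in D\}$ is $\mu$-null, and it is $\nu$-null by
Proposition \ref{ac-prop}. As $\overline\eta$ takes countably many values and
determines $\#\eta$, this gives
$\nu(\vec\eta\in\cdot\mid\overline\eta)\ll\sigma^{\otimes\#\eta}$. Together with
Proposition \ref{unique-prop}, this proves Theorem \ref{uniqueness}.

\end{document}
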